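# On the upper bound in adaptive density estimation on $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Goldenshluger and Lepski on the $\mathbb L_p$-risk of their locally selected kernel density estimator over anisotropic Nikol'skii classes. The estimator and its tuning constant are unchanged. All four rates of convergence are read off from one bound on level sets, and no embedding theorem is invoked. A short additional argument removes a logarithmic factor in the tail zone. For direct observations this answers a question of Lepski and Willer.

## 1. Introduction

Suppose that we observe independent random vectors $X_1,\dots,X_n$ in $\mathbb R^d$ with a common unknown density $f$. For $p\in(1,\infty)$, the maximal risk of an estimator $\tilde f$ on a class $\Sigma$ of densities is
$$
\mathcal R_p^{(n)}[\tilde f;\Sigma]=\sup_{f\in\Sigma}\big(\mathbb E_f\|\tilde f-f\|_p^p\big)^{1/p}.
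$$
In adaptive estimation one looks for an estimator whose maximal risk is nearly the smallest possible on every class of a given scale.

In dimension one, Donoho et al. (1996) found two regimes for compactly supported densities, the *dense* and the *sparse* zone. Juditsky and Lambert-Lacroix (2004) and Reynaud-Bouret et al. (2011) showed that unbounded support produces a further regime, the *tail* zone.

In several dimensions, Kerkyacharian et al. (2001, 2007) treated anisotropic and inhomogeneous smoothness in the white noise model by local bandwidth selection. The density problem on $\mathbb R^d$ was solved, up to logarithmic factors, by Goldenshluger and Lepski (2014), cited below as [GL]. Their main result, [GL, Theorem 2], bounds the risk of one estimator on the scale of anisotropic Nikol'skii classes. It exhibits four rates, because the sparse zone splits in two.

Lepski and Willer (2019) extended these rates to a model that includes deconvolution, using a different selection rule. They also reduced an extra factor in the tail zone from $(\ln n)^{d/p}$ to $(\ln n)^{(d-1)/p}$.

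Both proofs are long. They bound the error at $x$ by a deterministic function $U(x)$ and then estimate the level sets of $U$, with a second family of norm indices for the high levels. We keep the function $U$ and shorten the argument in three ways.

1. *The high levels are empty.* In the part of the sparse zone where [GL] uses Nikol'skii's embedding theorem, a telescoping sum shows that $U$ is bounded by the sup-norm rate. The embedding theorem, the second family of indices and the algebra attached to them all drop out.

2. *One bandwidth formula serves all zones.* We write the bandwidth in terms of a level and the measure of an exceptional set. That it lies in the allowed range, which takes up much of [GL, Appendix B], is then immediate. The rates are the values of one piecewise power function at three points.

3. *The stochastic part is one application of Bernstein's inequality.* Conditioning on one observation makes the remainder integrable over $\mathbb R^d$. No moment bounds for suprema and no separate treatment of low-density regions are needed.

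Section 2 recalls the estimator and states an oracle inequality. Section 3 states and discusses the risk bounds. Sections 4 and 5 prove the theorems, and Appendix A proves the three auxiliary results they use. Appendix B deals with two points that the statement in [GL] allows but its proof does not treat.

Operations and inequalities between vectors, including $|\cdot|$, are taken coordinate by coordinate. The Lebesgue measure of a set $E$, or its cardinality if it is finite, is $|E|$. Throughout, $n\ge3$ and $\delta=\ln n/n$.

## 2. Estimation procedure and point-wise oracle inequality

### 2.1. Estimation procedure

The procedure is that of [GL, Section 2]. Let $K$ be continuous and supported in $[-1/2,1/2]^d$, with $\int K=1$. Then $\mathrm k:=\|K\|_\infty\ge1$. For $h\in(0,1]^d$ write $V_h=h_1\cdots h_d$ and $g_h=V_h^{-1}g(\cdot/h)$. Let $\mathcal H$ be the set of $h\in[1/n,1]^d$ whose coordinates are integer powers of $2$. For $h,\eta\in\mathcal H$ put
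$$
\hat f_h(x)=\frac1n\sum_{i=1}^nK_h(X_i-x),\qquad 
\hat f_{h,\eta}(x)=\frac1n\sum_{i=1}^n(K_h*K_\eta)(X_i-x).
$$
Let $Q(y)=\max_{h,\eta\in\mathcal H}V_{h\vee\eta}\,|(K_h*K_\eta)((h\vee\eta)y)|$. Then $|K_h*K_\eta|\le Q_{h\vee\eta}$, and $Q$ vanishes outside $[-1,1]^d$. Also $Q\le\mathrm k^2$, since $|K_h*K_\eta|\le \mathrm k^2V_{h\wedge\eta}/(V_hV_\eta)$.

Set $\varkappa=\mathrm k^2[(4d+2)p+4(d+1)]$ and, for $g\in\{K,Q\}$,
$$
\hat A_h(g,x)=\frac1n\sum_{i=1}^n|g_h(X_i-x)|,\qquad 
\hat M_h(g,x)=4\sqrt{\frac{\varkappa\delta\hat A_h(g,x)}{V_h}}+\frac{4\varkappa\delta}{V_h}.
$$
With the argument $x$ suppressed and $\eta$ ranging over $\mathcal H$, define
$$
\hat\Pi_h=\max_{\eta\ge h}\hat M_\eta(Q)+\hat M_h(K),\qquad
\hat R_h=\max_{\eta}\big[|\hat f_{h,\eta}-\hat f_\eta|-\hat M_{h\vee\eta}(Q)-\hat M_\eta(K)\big]_++\hat\Pi_h .
$$
The estimator is $\hat f(x)=\hat f_{\hat h(x)}(x)$, where $\hat h(x)$ minimizes $\hat R_h(x)$ over $\mathcal H$. Ties are broken by a fixed ordering of this finite set, so $\hat f$ is jointly Borel in $x$ and the data.

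### 2.2. Point-wise oracle inequality

Let $T_hg(x)=\int K_h(y-x)g(y)\,dy$. These operators commute, and $B_h=T_hf-f$ is the bias of $\hat f_h$. Put
$$
Sg=|g|\vee\max_{\eta\in\mathcal H}|T_\eta g|,\qquad 
W_h(x)=\sum_{\eta\in\mathcal H,\ \eta\ge h}V_\eta^{-2}\,\mathbb P_f\{|X_1-x|\le\eta\},
$$
$$
U_h=SB_h+\sqrt{\delta W_h}+\delta/V_h,\qquad U=\min_{h\in\mathcal H}U_h .
$$

**Theorem 1.** *There is a constant $C=C(d,p,\mathrm k)$ such that, for every density $f$ and every $x$,*
$$
|\hat f(x)-f(x)|\le CU(x)\tag{2.1}
$$
*with probability at least $1-8n^{-(d+1)p}$. Moreover, for every $\tau>0$,*
$$
\mathbb E_f\|\hat f-f\|_p^p\le C\Big[\int_{\{U>\tau\}}U^p+\tau^{p-1}(\ln n)^d+(1+\|f\|_p^p)\,n^{-p}\Big].\tag{2.2}
$$

## 3. Adaptive estimation over anisotropic Nikol'skii classes

### 3.1. The classes and the kernel

Let $e_1,\dots,e_d$ be the coordinate vectors and $\Delta_{u,j}g=g(\cdot+ue_j)-g$.

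**Definition 1.** A density $f$ belongs to $\mathbb N_{\vec r,d}(\vec\beta,\vec L,M)$ if $\|f\|_\infty\le M$ and if, for each $j$, we have $\|f\|_{r_j}\le L_j$ and there is an integer $k_j>\beta_j$ with
$$
\|\Delta_{u,j}^{k_j}f\|_{r_j}\le L_j|u|^{\beta_j}\qquad\text{for all }u\in\mathbb R .
$$

Fix an integer $\ell\ge1$ and a continuous function $w$ supported in $[-\frac1{2\ell},\frac1{2\ell}]$ with $\int w=1$. From now on, as in [GL],
$$
K(y)=\prod_{j=1}^dw_\ell(y_j),\qquad w_\ell(z)=\sum_{i=1}^\ell\binom\ell i\frac{(-1)^{i+1}}{i}\,w\Big(\frac zi\Big).
$$

### 3.2. Main results

Write
$$
\frac1\beta=\sum_j\frac1{\beta_j},\quad \frac1s=\sum_j\frac1{\beta_jr_j},\quad L_\beta=\prod_jL_j^{1/\beta_j},\quad a=2+\frac1\beta,\quad p_-=\frac a{1+1/s},\quad p_+=as .
$$
Since $1/s\le1/\beta$, we have $1<p_-<p_+\le\infty$. Let
$$
\nu=\begin{cases}\dfrac{1-1/p}{1-1/s+1/\beta},&p<p_-,\\[2mm] 1/a,&p_-\le p\le p_+,\\[1mm] s/p,&p>p_+,\ s<1,\\[1mm] \dfrac{1-1/s+1/(p\beta)}{2-2/s+1/\beta},&p>p_+,\ s\ge1,\end{cases}
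\qquad
\mu_n=\begin{cases}(\ln n)^{d/p},&p\le p_-,\\ (\ln n)^{1/p},&p=p_+,\\ 1,&\text{otherwise.}\end{cases}
$$

**Theorem 2** (Goldenshluger and Lepski). *Let $M,L_0>0$, $p\in(1,\infty)$, $\vec r\in(1,\infty]^d$, $\vec L\in[L_0,\infty)^d$ and $\vec\beta\in(0,\ell]^d$. If some $\beta_j$ equals $\ell$, suppose that $\int z^\ell w(z)\,dz=0$. Then*
$$
\limsup_{n\to\infty}\ \mu_n^{-1}\Big(\frac{L_\beta\ln n}{n}\Big)^{-\nu}\,\mathcal R_p^{(n)}\big[\hat f;\mathbb N_{\vec r,d}(\vec\beta,\vec L,M)\big]\le C\,L_\beta^{\varrho},
$$
*where $C<\infty$ is independent of $\vec L$. Here $\varrho=0$, except when $p>p_+$ and $s>1$, in which case $\varrho=\frac{1-2/p}{a-2/s}-\nu$.*

**Theorem 3.** *Theorem 2 also holds with $\mu_n=(\ln n)^{1/p}$ for $p\in\{p_-,p_+\}$ and $\mu_n=1$ for all other $p$.*

**Remark 1.** Theorem 2 corrects two slips in the statement printed in [GL].

1. The normalization there reads $\mu_n$ instead of $\mu_n^{-1}$. The proof there gives the latter.
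2. The value $\beta_j=\ell$ is admitted there for every $w$, although the proof requires $\max_j\beta_j<\ell$; see [GL, Lemma 3]. The moment condition we impose at this endpoint cannot be dropped. Appendix B.2 shows that the assertion is false, already for $d=1$, whenever $\int z^\ell w\neq0$.

### 3.3. Discussion

1. Several ideas below are taken from [GL]: the comparison argument behind (2.1), the splitting of the bias by directions, the use of a maximal function, and the $\mathbb L_1$ bound on $\hat f$ at low levels. Along the curve used in Section 5.3, our bandwidths agree up to constants with two of the three families in [GL, Appendix B]. The slicing technique goes back to Kerkyacharian et al. (2001). Lepski and Willer (2019) write the risk as an integral over levels between two cut-offs.

2. The telescoping sum in Lemma 2 is the classical device behind embedding theorems (Nikol'skii, 1975). Our upper cut-off $t_1$ is, for $s>1$, the sup-norm rate of Lepski (2013). The point here is that this simple sup-norm bound is all that the sparse zone requires. It also gives the same power of $L_\beta$ as the lower bound in [GL, Section 7.3.4].

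3. The rates of Theorem 3 are obtained in [GL, Theorem 4] under an additional tail condition on $f$. Lepski and Willer ask whether their factor $(\ln n)^{(d-1)/p}$ is a necessary price for anisotropy (arXiv:1704.04420, Section 2.4.1). Theorem 3 shows that for direct observations it is not. We do not address the logarithm inside $(\ln n/n)^\nu$.

## 4. Proof of Theorem 1

### 4.1. Auxiliary lemma

Let $A_h(g,x)=\mathbb E_f\hat A_h(g,x)$ and $M_h(g,x)=\sqrt{\varkappa\delta A_h(g,x)/V_h}+\varkappa\delta/V_h$. Let $\Omega_x$ be the event that, at the point $x$, for all $h,\eta\in\mathcal H$ and $g\in\{K,Q\}$,
$$
|\hat f_h-T_hf|\le M_h(K),\qquad |\hat f_{h,\eta}-T_\eta T_hf|\le M_{h\vee\eta}(Q),\qquad |\hat A_h(g)-A_h(g)|\le M_h(g).\tag{4.1}
$$

**Lemma 1.** *We have $\mathbb P_f(\Omega_x^c\mid X_1)\le8n^{-(d+1)p}$. On $\Omega_x$, $M_h(g)\le\hat M_h(g)\le9M_h(g)$ for all $h\in\mathcal H$ and $g\in\{K,Q\}$.*

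### 4.2. Proof of (2.1)

By definition, $|\hat f_{h,\eta}-\hat f_\eta|\le\hat R_h-\hat\Pi_h+\hat\Pi_\eta$. Exchange $h$ and $\eta$ and add the two inequalities. Since $\hat f_{h,\eta}=\hat f_{\eta,h}$, we get $|\hat f_h-\hat f_\eta|\le\hat R_h+\hat R_\eta$. Taking $\eta=\hat h$ gives $|\hat f-\hat f_h|\le2\hat R_h$.

Now work on $\Omega_x$. For $\eta\ge h$ we have $A_\eta(g)/V_\eta\le\mathrm k^2W_h$, so Lemma 1 gives $\hat\Pi_h\le C(\sqrt{\delta W_h}+\delta/V_h)$. Since $T_\eta T_hf-T_\eta f=T_\eta B_h$, (4.1) and Lemma 1 yield
$$
\hat R_h\le SB_h+\hat\Pi_h\le CU_h,\qquad |\hat f_h-f|\le|B_h|+\hat\Pi_h\le CU_h .\tag{4.2}
$$
As $h$ is arbitrary, (2.1) holds on $\Omega_x$.

### 4.3. Proof of (2.2)

On $\Omega_x$, inequality (2.1) gives
$$
|\hat f-f|^p\le CU^p\mathbf 1\{U>\tau\}+C\tau^{p-1}\Big(f+\sum_{h\in\mathcal H}|\hat f_h|\Big)
$$
at the point $x$. Since $\|\hat f_h\|_1\le\mathrm k$ and $|\mathcal H|\le C(\ln n)^d$, integration produces the first two terms of (2.2).

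It remains to treat $\Omega_x^c$. Let $I_x=x+[-1/2,1/2]^d$, and let $F_x\in[0,1]$ be the fraction of observations in $I_x$. Then $|\hat f(x)|^p\le(\mathrm kn^dF_x)^p\le(\mathrm kn^d)^pF_x$. The event $\Omega_x$ is symmetric in the observations, so by Lemma 1
$$
\mathbb E_f\big[|\hat f(x)|^p\mathbf 1_{\Omega_x^c}\big]\le(\mathrm kn^d)^p\,\mathbb P_f\big(\{X_1\in I_x\}\cap\Omega_x^c\big)\le8\mathrm k^pn^{-p}\,\mathbb P_f\{X_1\in I_x\}.
$$
The last probability integrates to $1$ over $x$. Finally, $\int f^p(x)\,\mathbb P_f(\Omega_x^c)\,dx\le8n^{-p}\|f\|_p^p$. ∎

## 5. Proofs of Theorems 2 and 3

From now on $f\in\mathbb N_{\vec r,d}(\vec\beta,\vec L,M)$, and constants do not depend on $f$, $n$ or $\vec L$. We may assume that all $L_j\ge1$: replacing $\vec L$ by $\vec L/(L_0\wedge1)$ enlarges the class and multiplies $L_\beta$ by a constant. Put $\varepsilon=L_\beta\delta$.

### 5.1. Preliminaries

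The Hardy–Littlewood operator $\mathfrak Mg(x)=\sup_{v>0}(2v)^{-1}\int_{x-v}^{x+v}|g|$ is bounded on $\mathbb L_r(\mathbb R)$ for $1<r\le\infty$ (Stein, 1970, Chapter I). If $\mathfrak M_j$ denotes its action in the $j$th variable, then $|T_\eta g|\le\mathrm k\,\mathfrak M_1\cdots\mathfrak M_dg$. Hence
$$
\|Sg\|_r\le C_r\|g\|_r,\qquad 1<r\le\infty.\tag{5.1}
$$
Next, $\sum_{\eta\ge h}V_\eta^{-1}\le2^d/V_h$ gives
$$
\|W_h\|_1\le4^d/V_h,\qquad \|W_h\|_\infty\le4^dM/V_h.\tag{5.2}
$$

### 5.2. Auxiliary results

**Lemma 2.** *Let $h\in(0,1]^d$.*

(i) *One can write $B_h=\sum_{j=1}^dB_{h,j}$ with $\|B_{h,j}\|_{r_j}\le CL_jh_j^{\beta_j}$ and $\|B_{h,j}\|_1\le C$.*

(ii) *If $s>1$, then $\|B_h\|_\infty\le C\theta(h)$, where $\theta(h)=\max_jL_jh_j^{\beta_j}V_h^{-1/r_j}$.*

In the next statement, $t$ is a level and $\lambda$ is the measure of an exceptional set. The bandwidth is found by rounding the solution of $L_jh_j^{\beta_j}=t\lambda^{1/r_j}$.

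**Proposition 1.** *There is a constant $C_0\ge3$ with the following property. Let $t,\lambda>0$ satisfy*
$$
t^a\lambda^{1/s}(1\vee\lambda)=\varepsilon,\qquad t(1\vee\lambda)\le1.\tag{5.3}
$$
*Then there is $h\in\mathcal H$ with*
$$
L_jh_j^{\beta_j}\le2^\ell\,t\lambda^{1/r_j}\ \text{ for all }j,\qquad \delta/V_h\le t^2(1\vee\lambda)\le t,\tag{5.4}
$$
*and the following hold.*

(i) $|\{U>C_0t\}|\le(d+1)\lambda$.

(ii) *If $s>1$ and $\lambda=\delta/t^2\le1$, then $\|U\|_\infty\le C_0t$.*

### 5.3. Proof of Theorem 2

Define three levels:
$$
t_0=\varepsilon^{1/(1-1/s+1/\beta)},\qquad \varphi=\varepsilon^{1/a},\qquad 
t_1=\begin{cases}1,&s\le1,\\ (L_\beta\delta^{1-1/s})^{1/(a-2/s)},&s>1.\end{cases}
$$
Take $n$ so large that $\varepsilon\le1$ and $t_1\le1$. Then $1/n\le\varepsilon\le t_0\le\varphi\le1$.

$1^0$. *The top level.* We claim that $t_1\ge\varphi$ and $\|U\|_\infty\le C_0t_1$.

If $s\le1$, take $h=(1,\dots,1)$ and use (5.1), (5.2) and $\|f\|_\infty\le M$, enlarging $C_0$ if necessary.

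If $s>1$, put $\lambda_1=\delta/t_1^2$. Since $t_1^{a-2/s}\ge\delta^{1-1/s}\ge\delta^{(a-2/s)/2}$, we have $\lambda_1\le1$. Also $t_1^a\lambda_1^{1/s}=\varepsilon$. Thus $t_1\ge\varphi$, and Proposition 1(ii) applies to $(t_1,\lambda_1)$.

$2^0$. *The intermediate levels.* For $t\in[t_0,t_1]$, the equation in (5.3) is solved by
$$
\lambda(t)=\begin{cases}(\varphi/t)^{p_-},&t\le\varphi,\\ (\varphi/t)^{p_+},&t>\varphi.\end{cases}
$$
(If $s=\infty$, then $t_1=\varphi$ and the second case does not occur.) The inequality in (5.3) holds too, because $t\le1$ and $t\lambda(t)\le t_0\lambda(t_0)=1$.

Put $\Psi(t)=t^p\lambda(t)$. By Proposition 1(i), the integral of $U^p$ over $\{C_0t<U\le2C_0t\}$ is at most $C\Psi(t)$. Let $\mathcal T=\{t_0,2t_0,4t_0,\dots\}\cap[t_0,t_1]$, and apply (2.2) with $\tau=C_0t_0$. Since $\|f\|_p^p\le M^{p-1}$ and $n^{-p}\le t_0^{p-1}=\Psi(t_0)$, we obtain
$$
\mathbb E_f\|\hat f-f\|_p^p\le C(\ln n)^d\,\Psi(t_0)+C\sum_{t\in\mathcal T}\Psi(t).\tag{5.5}
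$$

$3^0$. *The zones.* The function $\Psi$ is continuous. It is proportional to $t^{p-p_-}$ to the left of $\varphi$ and to $t^{p-p_+}$ to the right. So the sum in (5.5) consists of two geometric progressions.

- *Tail zone, $p<p_-$.* Both exponents are negative. The sum is at most $C\Psi(t_0)=Ct_0^{p-1}=C\varepsilon^{p\nu}$.

- *Dense zone, $p_-\le p\le p_+$.* The maximum of $\Psi$ is $\Psi(\varphi)=\varphi^p=\varepsilon^{p\nu}$. If $p_-<p<p_+$, the sum is at most $C\varepsilon^{p\nu}$. If $p=p_\pm$, it is at most $|\mathcal T|\varepsilon^{p\nu}\le C\varepsilon^{p\nu}\ln n$.

- *Sparse zone, $p>p_+$.* Both exponents are positive, so the sum is at most $C\Psi(t_1)$. For $s\le1$ we have $\Psi(t_1)=\varphi^{as}=\varepsilon^s=\varepsilon^{p\nu}$. For $s>1$ we have $\lambda(t_1)=\lambda_1$, and
$$
\Psi(t_1)=\delta\,t_1^{p-2}=L_\beta^{\frac{p-2}{a-2/s}}\,\delta^{\frac{p(1-1/s)+1/\beta}{a-2/s}}=L_\beta^{p\varrho}\,\varepsilon^{p\nu}.
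$$

Finally, consider the first term of (5.5). For $p\le p_-$ it equals $C\mu_n^p\varepsilon^{p\nu}$. For $p>p_-$ the ratio $\Psi(t_0)/\Psi(\varphi)$ is a positive power of $\varepsilon$. The term is then $o(\Psi(\varphi))$ and is absorbed by the bounds above. ∎

### 5.4. Proof of Theorem 3

It suffices to remove the factor $(\ln n)^d$ from (5.5). Let $N$ be the smallest power of $2$ with $N^{p-1}\ge(\ln n)^d$, and use (2.2) with $\tau=C_0t_0/N$. Then $\tau^{p-1}(\ln n)^d\le C\Psi(t_0)$. We must account for the additional levels $t=t_0/u$, where $u\in\{2,4,\dots,N\}$.

Let $h^0$ satisfy (5.4) for the pair $(t_0,1/t_0)$, so that
$$
L_j(h_j^0)^{\beta_j}\le2^\ell t_0^{1-1/r_j},\qquad \delta/V_{h^0}\le t_0.
$$
Since $r_j>1$, each $h_j^0$ tends to zero polynomially in $n$. Hence, for large $n$, the bandwidth $h=uh^0$ lies in $\mathcal H$ for all these $u$. We have $\delta/V_h\le t$, and (5.2) gives $|\{\delta W_h>t^2\}|\le Cu/t_0$.

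Put $b=\max_j\beta_j/(1-1/r_j)$. Fix $q\in(1,\min_jr_j)$ so close to $1$ that $\gamma:=q+b(q-1)<p$. Interpolating between the two bounds of Lemma 2(i) gives
$$
\|B_{h,j}\|_q^q\le C\big(u^{\beta_j}t_0^{1-1/r_j}\big)^{\frac{q-1}{1-1/r_j}}\le C(u^bt_0)^{q-1}.
$$
By (5.1) and Chebyshev's inequality, $|\{SB_h>t\}|\le Cu^\gamma/t_0$. Therefore $|\{U>3t\}|\le Cu^\gamma/t_0$. The additional levels contribute at most $Ct_0^{p-1}\sum_uu^{\gamma-p}\le C\Psi(t_0)$. ∎

## Appendix A. Proofs of auxiliary results

### A.1. Proof of Lemma 1

We use Bernstein's inequality in the following form (Massart, 2007, Chapter 2). If the $Y_i$ are independent and centred, with $|Y_i|\le B$ and $\sum\mathbb EY_i^2\le v$, then
$$
\mathbb P\Big\{\Big|\sum Y_i\Big|>\sqrt{2vz}+\tfrac23Bz\Big\}\le2e^{-z},\qquad z>0.
$$

There are at most $4n^{2d}$ inequalities in (4.1). Each has the form
$$
\Big|\frac1n\sum_{i=1}^nY_i\Big|\le\sqrt{Au}+u,\qquad Y_i=\psi(X_i-x)-\mathbb E_f\psi(X_i-x).
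$$
Here, for some $g\in\{K,Q\}$ and $h\in\mathcal H$, we have $A=A_h(g,x)$, $u=\varkappa\delta/V_h$ and $|\psi|\le|g_h|\le b:=\mathrm k^2/V_h$. Thus $|Y_i|\le2b$ and $\mathbb E_fY_i^2\le bA$.

Take $z=[(2d+1)p+2(d+1)]\ln n$, so that $u=2bz/n$. Then $|Y_1|/n\le u/z\le u/3$. By Bernstein's inequality, $n^{-1}|\sum_{i\ge2}Y_i|\le\sqrt{Au}+2u/3$ outside an event of probability at most $2e^{-z}$. That event is independent of $X_1$. Hence
$$
\mathbb P_f(\Omega_x^c\mid X_1)\le8n^{2d}e^{-z}\le8n^{-(d+1)p}.
$$

On $\Omega_x$, writing $\hat A=\hat A_h(g,x)$, we have $|\hat A-A|\le\sqrt{Au}+u\le(A+3u)/2$. So $A\le2\hat A+3u$ and $\hat A\le\frac32(A+u)$. Taking square roots gives $M_h(g)\le\hat M_h(g)\le9M_h(g)$. ∎

### A.2. Proof of Lemma 2

$1^0$. Let $T_{v,j}g(x)=\int w_\ell(z)g(x+vze_j)\,dz$, so that $T_h=T_{h_1,1}\cdots T_{h_d,d}$. Put
$$
B_{h,j}=T_{h_1,1}\cdots T_{h_{j-1},j-1}(T_{h_j,j}f-f).
$$
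These functions sum to $B_h$. Each $T_{v,j}$ has norm at most $\|w_\ell\|_1$ on every $\mathbb L_r$. So (i) reduces to
$$
\|T_{v,j}f-f\|_{r_j}\le CL_jv^{\beta_j}.\tag{A.1}
$$
By the definition of $w_\ell$, we have $T_{v,j}f-f=(-1)^{\ell+1}\int w(z)\,\Delta^\ell_{vz,j}f\,dz$. If $k_j\le\ell$, which is the case treated in [GL], then $\|\Delta_{u,j}^\ell f\|_{r_j}\le2^\ell L_j|u|^{\beta_j}$ and Minkowski's inequality gives (A.1). Larger $k_j$ are covered in Appendix B.1.

$2^0$. Let $s>1$. Since the operators commute,
$$
B_h-B_\eta=T_\eta B_h-T_hB_\eta .
$$
Hölder's inequality gives $\|T_\eta g\|_\infty\le\mathrm kV_\eta^{-1/r}\|g\|_r$. Together with (i), this shows that
$$
\|B_h-B_\eta\|_\infty\le C[\theta(h)+\theta(\eta)]\qquad\text{whenever }V_\eta=V_h/2.
$$
Put $\sigma=\beta(1-1/s)>0$ and $\alpha_j=(\sigma+1/r_j)/\beta_j$, so that $\sum_j\alpha_j=1$. Define $h^{(m)}_j=2^{-m\alpha_j}h_j$. Then $V_{h^{(m)}}=2^{-m}V_h$ and $\theta(h^{(m)})=2^{-m\sigma}\theta(h)$. Since $B_{h^{(m)}}\to0$ in $\mathbb L_1$,
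$$
\|B_h\|_\infty\le\sum_{m\ge0}\|B_{h^{(m)}}-B_{h^{(m+1)}}\|_\infty\le C\theta(h).\qquad∎
$$

### A.3. Proof of Proposition 1

$1^0$. Put $H_j=(t\lambda^{1/r_j}/L_j)^{1/\beta_j}$. Then $V_H=t^{1/\beta}\lambda^{1/s}/L_\beta$, and (5.3) gives
$$
\delta/V_H=t^2(1\vee\lambda)\le t\le1.
$$
Every $H_j$ is at most $1$, because $t\lambda^{1/r_j}\le t(1\vee\lambda)\le1\le L_j$. Consequently $H_j\ge V_H\ge\delta\ge1/n$. Rounding each $H_j$ up to a power of $2$ gives $h\in\mathcal H$ satisfying (5.4).

$2^0$. For any $g$ and $1\le r\le\infty$, Chebyshev's inequality gives $|g|\le\lambda^{-1/r}\|g\|_r$ outside a set of measure at most $\lambda$. Apply this to each $SB_{h,j}$ with $r=r_j$, and to $W_h$ with $r=1$. By (5.1), Lemma 2(i), both bounds in (5.2), and (5.4), outside a set of measure at most $(d+1)\lambda$ we have
$$
SB_h\le\sum_jSB_{h,j}\le Ct,\qquad \delta W_h\le\frac{C\delta}{V_h(1\vee\lambda)}\le Ct^2.
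$$
Since also $\delta/V_h\le t$, this proves (i).

$3^0$. Under the assumptions of (ii), (5.4) gives $V_h\ge\delta/t^2=\lambda$, and hence $\theta(h)\le2^\ell t$. By Lemma 2(ii) and (5.1), $\|SB_h\|_\infty\le Ct$. By (5.2), $\|\delta W_h\|_\infty\le Ct^2$. This proves (ii). ∎

## Appendix B. Order of the differences and the endpoint $\beta_j=\ell$

By the definition of $w_\ell$, its moments of orders $1,\dots,\ell-1$ vanish, and $\int z^\ell w_\ell=(-1)^{\ell+1}\ell!\int z^\ell w$.

### B.1. Proof of (A.1) for arbitrary $k_j$

This is a variant of the classical argument for Marchaud's inequality (DeVore and Lorentz, 1993). We include it because the constant must not depend on $k=k_j$.

Let $m=\ell$ if $\beta_j<\ell$, and $m=\ell+1$ if $\beta_j=\ell$. Then $m>\beta_j$, and the moments of $w_\ell$ of orders $1,\dots,m-1$ vanish. Write $D=\partial/\partial x_j$ and $\|\cdot\|=\|\cdot\|_{r_j}$.

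Fix a smooth probability density $\phi$ supported in $[0,1]$. With $i_0=\lfloor k/2\rfloor$, put
$$
\Phi_vg(x)=-\binom k{i_0}^{-1}\sum_{0\le i\le k,\ i\ne i_0}(-1)^{i-i_0}\binom ki\int\phi(z)\,g\big(x+(i-i_0)vze_j\big)\,dz .
$$
Then $f-\Phi_vf=\pm\binom k{i_0}^{-1}\int\phi(z)\,\Delta^k_{vz,j}f(\cdot-i_0vze_j)\,dz$. The coefficient $\binom k{i_0}$ is the largest one and is at least $k$. Therefore
$$
\|f-\Phi_vf\|\le k^{-1}L_jv^{\beta_j},\qquad \|D^m\Phi_vg\|\le k\|\phi^{(m)}\|_1v^{-m}\|g\|.
$$
The identity $\Phi_vf-\Phi_{2v}f=\Phi_v(f-\Phi_{2v}f)-\Phi_{2v}(f-\Phi_vf)$ now gives
$$
\|D^m(\Phi_vf-\Phi_{2v}f)\|\le CL_jv^{\beta_j-m}.
$$
Sum this over $v,2v,4v,\dots$. Since $\|D^m\Phi_vf\|\to0$ as $v\to\infty$, we get $\|D^m\Phi_vf\|\le CL_jv^{\beta_j-m}$. Taylor's formula, applied to $\Phi_vf$, yields
$$
\|T_{v,j}f-f\|\le C\|f-\Phi_vf\|+Cv^m\|D^m\Phi_vf\|\le CL_jv^{\beta_j}.\qquad∎
$$

### B.2. The moment condition is necessary

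This subsection only justifies Remark 1. Suppose that $\int z^\ell w\ne0$. Take $d=1$, $\beta=\ell$, $r=\infty$ and $p=4\ell+2$. Then $\nu=\ell/(2\ell+1)$ and $\mu_n=1$.

Fix a smooth, compactly supported $\chi\ge0$ that equals $1$ on $[-1,2]$. Consider the density
$$
f(x)=c_N\,\chi(x)\Big(2+\sum_{i=1}^N2^{-i\ell}\cos(2^i\pi x)\Big).
$$
The normalizing factor $c_N$ is bounded away from $0$ and $\infty$, and the constants $c,C$ below do not depend on $N$. We have
$$
\|\Delta_{u,1}^{\ell+1}f\|_\infty\le C\sum_{i\ge0}2^{-i\ell}\min\{1,(2^i|u|)^{\ell+1}\}\le C|u|^\ell.
$$
So all these densities lie in one class $\mathbb N_{\infty,1}(\ell,L,M)$.

Put $g=f^{(\ell)}$ and $G=1+\mathfrak Mg+\mathfrak M\mathfrak Mg$. Orthogonality and the maximal theorem give $\int_0^1g^2\ge cN$ and $\int_0^1G^2\le CN$. Taylor's formula gives $SB_h\le Ch^\ell G$, and $h^{-\ell}B_h\to(-1)^{\ell+1}g\int z^\ell w$ as $h\to0$.

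The Fourier transform of $K$ is entire and vanishes at $\pm\infty$, so it equals $1$ at only finitely many real points. Hence, for large $N$, every $B_h$ with $h\le1$ is a nonzero trigonometric polynomial on $[0,1]$. Fix such an $N$. For almost every $x\in[0,1]$, we have $g(x)\ne0$ and $B_h(x)\ne0$ for all dyadic $h\le1$. Fix such an $x$, put $h_*=(\delta/G^2(x))^{1/(2\ell+1)}$, and let $n\to\infty$.

We have $f\ge c$ on $[-1,2]$. On $\Omega_x$, Lemma 1 and (4.2) with $h\asymp h_*$ therefore give
$$
c\sqrt{\delta/\hat h}\le M_{\hat h}(K)\le\hat R_{\hat h}\le C\sqrt{\delta/h_*}.
$$
Thus $\hat h\ge ch_*$. For large $n$, the choice of $x$ and the limit of $h^{-\ell}B_h$ give $|B_h(x)|\ge c|g(x)|h_*^\ell$ for all $h\in\mathcal H$ with $h\ge ch_*$. The variances of the corresponding $\hat f_h(x)$ sum to at most $C/(nh_*)=o(h_*^{2\ell})$. So $|\hat f(x)-f(x)|\ge c|g(x)|h_*^\ell$ with probability tending to one.

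By Fatou's lemma and Hölder's inequality,
$$
\liminf_{n\to\infty}\delta^{-p\nu}\,\mathbb E_f\|\hat f-f\|_p^p\ge c\int_0^1\frac{|g|^{4\ell+2}}{G^{4\ell}}\ge c\,\frac{\big(\int_0^1g^2\big)^{2\ell+1}}{\big(\int_0^1G^2\big)^{2\ell}}\ge cN .
$$
Since $N$ is arbitrary, the upper limit in Theorem 2 is infinite. ∎
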